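\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\kk{\mathbb{K}}\def\N{\mathbb{N}}\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}
\def\ot{\otimes}\def\De{\Delta}\def\La{\Lambda}
\def\DD{\mathcal{D}}\def\Ac{\mathcal{A}}\def\HH{\mathcal{H}}
\def\hH{\widehat{H}}\def\hS{\widehat{S}}\def\one{\mathbf{1}}
\def\sP{\#\mathrm{P}}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\RT}{RT}

\begin{document}

\title[Kuperberg invariants beyond Reidemeister torsion]{Twisted Kuperberg invariants beyond Reidemeister torsion are $\sP$-hard}
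\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which graded Hopf algebras have efficiently computable twisted Kuperberg polynomials. Let $H$ be a finite dimensional $\N$-graded Hopf algebra over $\overline{\Q}$, not necessarily involutory, whose degree zero part is semisimple. If the braiding on the connected part of $H$ is symmetric, the knot polynomials of $H$ are products of Alexander polynomials. In every other case, the polynomial twisted by the square of the antipode is $\sP$-hard on knots in $S^3$. This settles the complexity of the multivariable knot polynomial of every finite dimensional Nichols algebra over a semisimple Hopf algebra. For sutured 3-manifolds and involutory Hopf superalgebras, we show that the twisted Kuperberg polynomial is either a Reidemeister torsion times the order of a finite abelian group, or $\sP$-hard.
\end{abstract}

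\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Alexander polynomial, and more generally twisted Reidemeister torsion, is a determinant. It can therefore be computed in polynomial time from a diagram. A quantum invariant is defined by contracting a tensor network, which takes exponential time if done directly. For the Jones polynomial no essentially better method is expected, since computing it is $\sP$-hard \cite{JVW}.

\medskip

L\'opez Neumann \cite{LN} showed that torsion is one member of a large family of quantum invariants. Building on Kuperberg's construction \cite{Kup}, he attached polynomial invariants of sutured 3-manifolds to graded involutory Hopf superalgebras, and obtained torsion from exterior algebras. He asked which Hopf algebras lead beyond torsion, and proposed to remove the involutory hypothesis. For knots in $S^3$ this has since been done \cite{LN2,LNV,GK}. The resulting polynomials bound the Seifert genus \cite{LNV}, as the Alexander polynomial does. They include the ADO invariants \cite{ADO}, and they provide an invariant for each finite dimensional Nichols algebra, such as the Fomin--Kirillov algebra $\mathrm{FK}_3$ \cite{GL}.

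\medskip

One may hope that some other member of this family combines the topological content of torsion with its low cost. We show that none does, unless every counting problem in $\sP$ can be solved in polynomial time. The proof uses no classification of Hopf algebras.

\subsection*{Background}
Let $\kk=\overline{\Q}\subset\C$. Let $H=\bigoplus_{k=0}^DH_k$ be a finite dimensional graded Hopf algebra over $\kk$ with $H_0$ semisimple. Then $H$ is the biproduct of $H_0$ with a connected graded braided Hopf algebra $B$, whose braiding we denote by $c$. Let $\psi$ be a graded automorphism of $H$ of finite order which is the identity on $H_0$, for instance $\id$ or $S^2$. Sending the meridian to the automorphism $\varphi=t^{\deg}\psi$ gives a knot polynomial
$$J^{\psi}_H(K)\in\kk[t^{\pm1}].$$
We recall its definition by an $R$-matrix in Section \ref{sec:knots}, and we use only that definition. Up to conventions, it is the invariant of \cite{LN2,LNV} and the invariant of the pair $(B,\varphi)$ in \cite{GK}. Superalgebras are included through bosonization. For involutory ones this recovers the twisted Kuperberg polynomial of the knot complement \cite{LN2}.

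\medskip

Much is known about the complexity of semisimple invariants. Kuperberg and Samperton \cite{KS} proved hardness of counting knot colorings by nonabelian simple groups, and Samperton and Wei\ss\ \cite{SW} study more general finite groups. Closest to our work is Galindo's dichotomy \cite{Gal} for the Reshetikhin--Turaev and Turaev--Viro invariants of closed 3-manifolds, in which the tractable theories are the pointed ones. The invariants considered here are not semisimple, and the tractable ones are determinants rather than Gauss sums.

\subsection*{Main results}
The Hopf algebra is always fixed and the input is a diagram. Hardness refers to polynomial time Turing reductions. We write $\doteq$ for equality up to a unit of $\kk[t^{\pm1}]$.

\begin{Theorem}\label{thm:knots}
Let $H$ be a finite dimensional $\N$-graded Hopf algebra over $\kk$ with $H_0$ semisimple.
\begin{enumerate}
\item If $c^2=\id$ on $B\ot B$, then for every $\psi$ and every knot $K\subset S^3$,
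$$J^\psi_H(K)\doteq\prod_i\De_K(\tau_i),$$
where the $\tau_i$ are the eigenvalues of $\varphi$ on the primitive elements of $B$. This invariant is computable in polynomial time.
\item If $c^2\neq\id$ on $B\ot B$, then computing $J_H^{S^2}(K)$ from a diagram of a knot $K\subset S^3$ is $\sP$-hard.
\end{enumerate}
\end{Theorem}

If $S^2$ acts on $H_k$ by $\zeta^k$ for a scalar $\zeta$, twisting by $S^2$ only replaces $t$ by $\zeta t$. For the bosonization of an involutory superalgebra this holds with $\zeta=-1$. If $B$ is the Nichols algebra of a sum $V_1\oplus\dots\oplus V_r$ of simple Yetter--Drinfeld modules, letting $\varphi$ scale $V_i$ by $t_i$ gives a polynomial in $r$ variables. Since $S^2$ is a scalar on each $V_i$, this polynomial specializes to $J_H^{S^2}$. Hence we obtain the following.

\begin{Corollary}
Each of the following knot invariants is a product of Alexander polynomials if $c^2=\id$, and is $\sP$-hard otherwise:
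\begin{enumerate}
\item the untwisted polynomial $J^{\id}_H$ of a finite dimensional $\N$-graded involutory Hopf superalgebra;
\item the multivariable polynomial of a finite dimensional Nichols algebra over a semisimple Hopf algebra.
\end{enumerate}
\end{Corollary}

Sutured manifolds see more of $H$ than knots do, and the tractable class is smaller. An input now consists of an extended Heegaard diagram of a balanced sutured manifold $(M,\gamma)$, a representation $\rho$ of $\pi_1(M)$ by graded automorphisms of $H$, and a class $\phi\in H^1(M;\Z)$. The output is the twisted Kuperberg polynomial of \cite{LN}, specialized to one variable by $\phi$.

\begin{Theorem}\label{thm:sutured}
Let $H$ be a finite dimensional $\N$-graded involutory Hopf superalgebra over $\kk$ with a two-sided cointegral and integral.
\begin{enumerate}
\item If $H$ is commutative and cocommutative, then $H\cong\kk[A]\ot\La(V)$ for a finite abelian group $A$. Its twisted Kuperberg polynomial is a twisted Reidemeister torsion times the order of a finite abelian group, and is computable in polynomial time.
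\item Otherwise its twisted Kuperberg polynomial is $\sP$-hard, already for trivial $\rho$.
\end{enumerate}
\end{Theorem}

Most of the work goes into Theorem \ref{thm:knots}(2). The singular vectors in the module carried by two parallel strands form an object of the semisimple category of Yetter--Drinfeld modules over $H_0$. Linear combinations of full twists isolate these vectors. In this way, polynomially many values of $J_H^{S^2}$ on knots determine the semisimple invariant of an arbitrary link, colored by a fixed virtual object $\Omega$. We arrange that the leading terms of $\Omega$ are positive, so that its powers produce the Kirby color. From there we reach a partition function of graphs, which is hard by a theorem of Bulatov and Grohe \cite{BG}.

Interpolation by twisting goes back to \cite{JVW}. The passage from Kirby-colored links to partition functions of graphs follows the graph manifold strategy of \cite{Gal}. We keep some components colored by $\Omega$, which gives hardness even when the semisimple category is pointed.

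\subsection*{Future directions}
Several cases remain open. We do not treat ungraded Hopf algebras, or graded ones with non-semisimple $H_0$. When $S^2$ does not act through the grading, we do not know whether the twist by $S^2$ in Theorem \ref{thm:knots}(2) can be dropped. Finally, our results concern the cost of computing quantum polynomials. They do not decide whether such polynomials detect the genus, a question raised for Lie superalgebras in \cite{GLN}.

\subsection*{Structure of the paper}
Section \ref{sec:background} collects background on Hopf algebras and counting problems. In Section \ref{sec:knots} we define the knot polynomial, prove Theorem \ref{thm:knots}(1) and study tensor powers of the underlying module. Section \ref{sec:hard} proves Theorem \ref{thm:knots}(2), and Section \ref{sec:sutured} proves Theorem \ref{thm:sutured}. The Appendix computes the invariants of restricted enveloping algebras, which were left open in \cite{LN}.

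\section{Hopf algebras and counting problems}\label{sec:background}

\subsection{Graded Hopf algebras}
We refer to \cite{Rad,EGNO} for the facts in this subsection. The antipode of a finite dimensional Hopf algebra has finite order. Over $\kk$, such a Hopf algebra is semisimple if and only if $S^2=\id$ \cite{LR}.

Let $H$ be as in Theorem \ref{thm:knots} and let $\pi:H\to H_0$ be the projection. The category $\DD$ of finite dimensional left Yetter--Drinfeld modules over $H_0$ is a ribbon fusion category, with
$$c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)},\qquad\theta(x)=x_{(-1)}\cdot x_{(0)}.$$
Its traces are the ordinary ones, and $\theta$ has finite order \cite{EG}. We write $\langle X\rangle$ for the fusion subcategory generated by $X$. Two objects \emph{centralize} each other if $c^2=\id$ on their tensor product. The objects centralizing a given one form a fusion subcategory. An object is \emph{transparent} if it centralizes all objects.

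The space
$$B=\{b\in H:(\id\ot\pi)\De(b)=b\ot1\}$$
is a graded Hopf algebra in $\DD$ with $B_0=\kk$. We have $\De(B)\subset H\ot B$, and multiplication $B\ot H_0\to H$ is bijective. Let $P=\bigoplus_{k\geq1}P_k$ be the space of primitive elements of $B$. For $x\in P$,
\begin{equation}\label{eq:prim}
\De(x)=x\ot1+x_{(-1)}\ot x_{(0)},\qquad S^2(x)=\theta^{-1}(x).
\end{equation}
The reduced coproduct embeds $B_k/P_k$ in $\bigoplus_{0<i<k}B_i\ot B_{k-i}$. By induction,
\begin{equation}\label{eq:gen}
B_k/P_k\in\langle P_{<k}\rangle\quad(k\geq1),\qquad\text{and so}\qquad\langle B\rangle=\langle P\rangle.
\end{equation}

\begin{lemma}\label{lem:exterior}
A finite dimensional connected graded Hopf superalgebra $E$ over $\kk$ is the exterior algebra on its primitive elements, and these are odd.
\end{lemma}
\begin{proof}
If $E$ is cocommutative, this is the theorem of Cartier--Kostant--Milnor--Moore, see \cite[Section 2.3]{AEG}. In general, let $I$ be the augmentation ideal. The associated graded Hopf superalgebra of the $I$-adic filtration is generated by the primitive space $I/I^2$. It is therefore cocommutative, and $\dim E=2^{\dim I/I^2}$. Applying this to $E^*$ gives $\dim E=2^p$, where $p$ is the dimension of the space of primitives of $E$. These primitives generate a cocommutative Hopf subalgebra of dimension $2^p$, which must be $E$.
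\end{proof}

We will also use the following form of modularization. It is obtained by de-equivariantizing by the maximal Tannakian subcategory of the transparent objects.

\begin{theorem}[\cite{Del,Bru,Mug}, see also {\cite[Section 4]{DGNO}}]\label{thm:modul}
A ribbon fusion category with positive integer dimensions has a faithful dominant ribbon functor to a ribbon fusion category $\Ac$ with the following properties. The dimensions in $\Ac$ are positive integers. Its transparent simple objects are the unit and possibly one invertible object of twist $-1$.
\end{theorem}

If $X\in\Ac$ is simple, \emph{the unit is the only transparent simple summand of $X\ot X^*$}. Indeed, tensoring with a transparent invertible object of twist $-1$ changes the sign of $\theta_X$, so it cannot fix $X$.

\subsection{Partition functions of graphs}
All our computations take place in a fixed number field. For a square matrix $A$, positive integers $n_i$ and a directed multigraph $G$, put
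\begin{equation}\label{eq:ZA}
Z_A(G)=\sum_{(i_v)}\ \prod_{v}n_{i_v}\prod_{u\to v}A_{i_ui_v},
\end{equation}
where the sum is over all assignments of an index to each vertex.

\begin{theorem}[\cite{BG}, {\cite[Lemma 3]{CC}}]\label{thm:BG}
Suppose the entries of $A$ are non-zero algebraic numbers and the matrix $(|A_{ij}|)$ has rank at least two. Then computing $Z_A$ is $\sP$-hard.
\end{theorem}

The cited statement has all $n_i=1$. The general case follows by repeating the $i$-th row and column $n_i$ times.

\section{Twisted knot polynomials}\label{sec:knots}

In this section and the next, $H$ is as in Theorem \ref{thm:knots}. Fix an even integer $e>0$ with $S^{2e}=\id$, $\psi^e=\id$ and $\theta^e=\id$. We extend scalars to $F=\kk((t))$. A vector or matrix is \emph{integral} if its entries, in bases defined over $\kk$, lie in $\kk[[t]]$. The notation $O(t^j)$ refers to this structure.

\subsection{Definition}
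The automorphism $\varphi=t^{\deg}\psi$ has a basis of eigenvectors defined over $\kk$, with eigenvalues in the group $\Gamma=\{\zeta t^k:\zeta^e=1,\ k\in\Z\}$. Write $\gamma(h)$ for the eigenvalue of an eigenvector $h$. Let $\hH$ be the Hopf algebra obtained from $H$ by adjoining central group-like elements $z_\gamma$, forming a copy of $\Gamma$, and setting
$$h_{[1]}\ot h_{[2]}=h_{(1)}z_{\gamma(h_{(2)})}\ot h_{(2)},\qquad\hS(h)=z_{\gamma(h)}^{-1}S(h).$$
Here square brackets denote the coproduct of $\hH$. Note that $\hS^2=S^2$ on $H$. The finite dimensional Yetter--Drinfeld modules over $\hH$ satisfy
\begin{equation}\label{eq:YD}
\delta(h\cdot y)=h_{[1]}y_{[-1]}\hS(h_{[3]})\ot h_{[2]}\cdot y_{[0]}.
\end{equation}
They form a rigid braided category, with braiding $\Psi(y\ot y')=y_{[-1]}\cdot y'\ot y_{[0]}$. We call them simply \emph{modules}.

Let $\chi$ be the character $hz_\gamma\mapsto\epsilon(h)\gamma$. The space $M=B\ot F$ is a module, with coaction given by the coproduct of $\hH$ and action $h\cdot b=\chi(h_{[2]})h_{[1]}b\,\hS(h_{[3]})$. Explicitly,
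$$z_\gamma\cdot b=\gamma b,\qquad h\cdot b=h_{(1)}\,b\,S\varphi(h_{(2)})\quad(h\in H).$$
Its braiding is the $R$-matrix
$$R(b\ot b')=b_{(1)}\,b'\,S\varphi(b_{(2)})\ot\varphi(b_{(3)}).$$
Since $b\cdot1=b+O(t)$ for $b\in B$, the vector $1$ generates $M$. Morphisms preserve degrees, because the degree can be read from the coaction. So every endomorphism of $M$ is a scalar.

The Drinfeld operator $u(y)=\hS(y_{[-1]})\cdot y_{[0]}$ is a natural isomorphism from a module to its double dual. It satisfies
\begin{equation}\label{eq:u}
u(h\cdot y)=\hS^2(h)\cdot u(y),\qquad u_{Y\ot Y'}\circ\Psi^2=u_Y\ot u_{Y'},
\end{equation}
see \cite[Section 8.9]{EGNO}. Let $\omega$ be the restriction of $S^2$ to $M$, and use the same letter for its tensor powers. It commutes with $R$. It also fixes $1$ and satisfies the first identity in \eqref{eq:u}, so $u_M=\omega$. Hence right partial traces weighted by $\omega$ take morphisms to morphisms.

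For an endomorphism $f$ of $M^{\ot m}$, define the scalar $\langle f\rangle$ by
$$\tr_{2,\dots,m}\big((\id\ot\omega^{\ot(m-1)})f\big)=\langle f\rangle\id_M.$$
If a knot $K$ is the closure of a braid $\beta$ with $m$ strands and exponent sum $w$, put
\begin{equation}\label{eq:J}
J^\psi_H(K)=\kappa^{(w-m+1)/2}\langle\beta\rangle,\qquad\kappa=\langle R^{-1}\rangle\in\kk[t^{\pm1}]^\times.
\end{equation}
This is the invariant of long knots attached to an object of a rigid braided category \cite{Res,Kas,GK}. The operator $\omega=u_M$ inserts a curl in each closing arc, and the power of $\kappa$ cancels the writhe.

\subsection{The symmetric case}
Let $x\in P$ satisfy $\varphi(x)=\tau x$. By \eqref{eq:prim},
\begin{equation}\label{eq:burau}
R(1\ot1)=1\ot1,\qquad R(1\ot x)=x\ot1,\qquad R(x\ot1)=(1-\tau)\,x\ot1+\tau\,1\ot x.
\end{equation}
This is the Burau representation with parameter $\tau$.

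\begin{proof}[Proof of Theorem \ref{thm:knots}(1)]
The category $\langle B\rangle$ is symmetric. By \cite{Del}, it has a faithful symmetric tensor functor to super-vector spaces. By Lemma \ref{lem:exterior}, the image of $B$ is $\La(P)$. In particular $P$ generates $B$. The maps $\omega$ and $\theta^{-1}$ are algebra automorphisms of $B$ that agree on $P$, so they are equal. Now $\tr(\theta^{-1}f)$ is the canonical trace in a symmetric category, and the functor takes it to the supertrace.

Let $m_B,\De_B,S_B$ be the structure maps of $B$ in $\DD$. Then
$$R=(\lambda\ot\varphi)(\id\ot c)(\De_B\ot\id),\qquad\lambda=m_B(m_B\ot S_B\varphi)(\id\ot c)(\De_B\ot\id).$$
So $\langle\beta\rangle$ may be computed with $\La(P)$ in place of $B$. There $R$ is an algebra automorphism, determined by \eqref{eq:burau}. Let $\beta_\tau$ be the unreduced Burau matrix of $\beta$ with its first row and column deleted. Evaluating the partial trace on the vector $1$ gives
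$$\langle\beta\rangle=\prod_i\det(I-\beta_{\tau_i}).$$
This is computable in polynomial time, and $\det(I-\beta_\tau)\doteq\De_K(\tau)$.
\end{proof}

\subsection{Singular vectors}
Let $Y$ be a subquotient of $M^{\ot m}$, $m\geq1$. Then $z_\gamma$ acts on $Y$ by $\gamma^m$. The module $Y$ is graded, and it is a Yetter--Drinfeld module over $H_0$ by restriction and corestriction. The operator $\varphi^{\ot m}$ induces an operator on $Y$, again denoted $\varphi$.

A vector is \emph{singular} if the left leg of its coaction has degree zero. The lowest degree part of $Y$ is singular, and tensor products of singular vectors are singular. If $y\in Y$ is singular and $y'\in M^{\ot m'}$, then
\begin{equation}\label{eq:sing}
u(y)=\theta^{-1}\varphi^{-m}(y),\qquad\Psi(y\ot y')=c\big(\varphi^{m'}(y)\ot y'\big).
\end{equation}

Since $S^{2e}=\id$, the operator $v=u^{-e}$ is a natural automorphism of modules. By \eqref{eq:u} and $\omega^e=\id$, it acts on $M^{\ot m}$ as the $e$-th power of the full twist. The next lemma is the usual Casimir argument of highest weight theory.

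\begin{lemma}\label{lem:decomp}
There is a decomposition $Y=\bigoplus_{j=0}^{mD}Y[j]$ into submodules, where $v$ acts on $Y[j]$ by $t^{mej}$. The module $Y[j]$ lives in degrees $\geq j$. Its degree $j$ part $X$ is the space of singular vectors of $Y$ of degree $j$, and $Y[j]=B\cdot X$.
\end{lemma}
\begin{proof}
By \eqref{eq:sing}, $v$ acts by $t^{mej}$ on the singular vectors of degree $j$ of any subquotient of $Y$. Every non-zero subquotient has such vectors for some $j$, and kernels of endomorphisms are submodules. By induction on the dimension, all eigenvalues of $v$ have this form.

Let $Y[j]$ be the generalized eigenspace for $t^{mej}$. Every non-zero subquotient of $Y[j]$ has lowest degree exactly $j$. By \eqref{eq:YD}, $B\cdot X$ is a submodule. The quotient $Y[j]/B\cdot X$ has nothing in degree $j$, so it vanishes. Hence $v$ is a scalar on $Y[j]$.
\end{proof}

We write $U_\ell=M^{\ot\ell}[0]$, and $p_\ell$ for the projector of $M^{\ot\ell}$ onto it. This module is generated by $\one=1^{\ot\ell}$, which spans its degree zero part. Its endomorphisms are therefore scalars.

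\begin{lemma}\label{lem:closing}
Let $Z=Z[d]$ be an $\omega$-stable direct summand of $M^{\ot m}$ whose degree $d$ part $X$ is defined over $\kk$. Let $f$ be an endomorphism of $Z$ such that $\omega f|_X$ is integral. Let $\Pi$ be the projector of $U_\ell\ot Z$ onto $(U_\ell\ot Z)[d]$. Then the $\omega$-weighted partial trace over $Z$ of $\Pi(\id\ot f)$ is the scalar
$$\tr(\omega f|_X)+O(t^\ell).$$
\end{lemma}
\begin{proof}
The scalar is $\tr_Z(\omega Qf)$, where $\one\ot Q(y)$ is the component of $\Pi(\one\ot y)$ in $\one\ot Z$.

Let $q:U_\ell\ot Z\to\hH\ot X$ be the coaction followed by projection to the lowest degree part $\one\ot X\cong X$. It vanishes on $(U_\ell\ot Z)[j]$ for $j>d$, so $q\Pi=q$. For $r\geq1$ define $q_r:B\ot X\to\hH\ot X$ by
$$q_r(b\ot x)=b_{[1]}x_{[-1]}\hS(b_{[3]})\ot\pi(b_{[2]})\cdot x_{[0]},$$
where $\pi$ fixes $z_\gamma$, and $z_\gamma$ acts on $X$ by $\gamma^r$. By \eqref{eq:YD},
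$$q(\one\ot b\cdot x)=q_m(b\ot x),\qquad q\big(b\cdot(\one\ot x)\big)=q_{m+\ell}(b\ot x).$$
We give $\hH$ the integral structure spanned by the elements $hz_\gamma$. The terms of $q_r$ in which $b_{[3]}$ has degree $i$ carry the factor $t^{ri}$. So $q_r$ is integral, and modulo $t$ it is the injective map $b\ot x\mapsto bx_{[-1]}\ot x_{[0]}$. It follows that the action identifies $B\ot X$ with $Z$, and also with $(U_\ell\ot Z)[d]$. Under these identifications, $y\mapsto\Pi(\one\ot y)$ is an operator $Q'$ with $q_{m+\ell}Q'=q_m$. Hence $Q'$ is integral. It preserves degrees and is the identity on $1\ot X$.

The component of $b\cdot(\one\ot x)$ in $\one\ot Z$ is $\one\ot\varphi^\ell(b)\cdot x$. Thus $Q=(\varphi^\ell\ot\id)Q'$. On $B\ot X$ we have $f=\id\ot f|_X$ and $\omega=S^2\ot\omega|_X$. Both are integral, since $\omega|_X$ is invertible and defined over $\kk$. So $B_0\ot X$ contributes $\tr(\omega f|_X)$ to the trace, and $B_i\ot X$ contributes $O(t^{\ell i})$.
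\end{proof}

Taking $Z=M$ and $f=\id$ gives $\langle p_{\ell+1}\rangle=(1+O(t^\ell))\langle p_\ell\rangle$. Therefore
\begin{equation}\label{eq:nonzero}
\langle p_\ell\rangle\neq0\qquad\text{for all }\ell\geq1.
\end{equation}

\section{Hardness for knots}\label{sec:hard}

From now on $\psi=S^2$. Let $L$ be an oriented link with zero framings, and let $\Omega$ be a linear combination of simple objects of $\DD$. We denote by $\RT(L;\Omega)$ the Reshetikhin--Turaev invariant of $L$ with every component colored by $\Omega$.

\begin{proposition}\label{prop:key}
There are an integer $a\geq1$ and an element $\Omega\in K_0(\langle P\rangle)\ot\kk(t)$ with the following properties.
\begin{enumerate}
\item We have $\Omega=1+O(t)$. For every $k\geq1$, modulo the span of the objects of $\langle P_{<k}\rangle$,
$$\Omega\equiv t^{ak}[P_k]+O(t^{ak+1}).$$
\item With an oracle for $J^{S^2}_H$ on knots, $\RT(L;\Omega)$ can be computed in polynomial time from a diagram of $L$.
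\end{enumerate}
\end{proposition}

\subsection{The color $\Omega$}
Put $Y_k=(M\ot M)[k]$ and let $W_k$ be its degree $k$ part. Then $W=\bigoplus_kW_k$ is the space of singular vectors of $M\ot M$. The coaction does not involve $t$, so $W$ is defined over $\kk$, and it is an object of $\langle P\rangle$. Also $W_0$ is spanned by $1\ot1$.

For $x,x'\in P_k$, the vector $x'\ot1+1\ot x$ is singular exactly when $x'=-x$. We identify $P_k$ with its image in $W_k$ under $x\mapsto1\ot x-x\ot1$. Then $W_k/P_k$ embeds in $(B\ot B)_k/(P_k\ot1\oplus1\ot P_k)$. By \eqref{eq:gen},
\begin{equation}\label{eq:Wgen}
W_k/P_k\in\langle P_{<k}\rangle\qquad(k\geq1).
\end{equation}

We view three strands as a \emph{single} strand followed by a \emph{pair}, so that $M^{\ot3}=\bigoplus_kM\ot Y_k$. A $3$-braid $g$ preserves degrees. Hence for $y\in W_k$ there is a unique $\Phi_g(y)\in W_k$ such that
\begin{equation}\label{eq:Phi}
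g(1\ot y)\in1\ot\Phi_g(y)+\bigoplus_{j<k}M\ot Y_j.
\end{equation}
The operator $\Phi_g$ is a morphism in $\DD$ with coefficients in $\kk(t)$, and it commutes with $\varphi$ and $\omega$. By \eqref{eq:u} and \eqref{eq:sing}, two pure braids preserve $1\ot W$ and act on it as follows:
\begin{equation}\label{eq:local}
\sigma_1\sigma_2^2\sigma_1\ \text{ acts by }\varphi,\qquad\sigma_2^2\ \text{ acts by }\varphi^2\theta\omega.
\end{equation}
The first is the braid in which the single strand goes around the pair.

Let $N$ be a large multiple of $2e$, and put
$$g=\sigma_1^{-3}\sigma_2^{N+3},\qquad\Theta=\theta\,\Phi_g,\qquad a=N+1.$$
The permutation of $g$ is a $3$-cycle. The exponent $-3$ is chosen to make the leading coefficient in the next lemma positive.

\begin{lemma}\label{lem:Theta}
The operator $\Theta$ is the identity on $W_0$. It preserves $P_k$, where it equals $t^{ak}(\id+O(t))$. If $N$ is large enough, it is $O(t^{a(k-1)+1})$ on $W_k$ for all $k\geq1$.
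\end{lemma}
\begin{proof}
The first claim is clear. Let $x\in P_k$ with $\varphi(x)=\tau x$. Let $e_i\in M^{\ot3}$ be the tensor with $x$ in place $i$ and $1$ elsewhere. Since $x\cdot(1\ot1)=(1-\tau)(x\ot1+\tau\,1\ot x)$, both $e_1$ and $e_2+\tau e_3$ lie in $M\ot Y_0$. By \eqref{eq:burau},
$$\sigma_1(e_3-e_2)=e_3-e_1=\frac{1}{1+\tau}(e_3-e_2)+\frac{1}{1+\tau}(e_2+\tau e_3)-e_1.$$
So $\Phi_{\sigma_1}$ multiplies $x$ by $1/(1+\tau)$. On the span of the $e_i$ we have $(\sigma_1-1)(\sigma_1+\tau)=0$. Therefore $\Phi_{\sigma_1^j}$ multiplies $x$ by
$$1+\big((-\tau)^j-1\big)\frac{\tau}{(1+\tau)^2}.$$
For $j=-3$ this is $-\tau^{-2}(1+O(t))$. Also $\sigma_2(e_3-e_2)=-\tau(e_3-e_2)$. Thus $\Phi_g$ multiplies $x$ by $\tau^{N+1}(1+O(t))$. Because $\psi=S^2$, equation \eqref{eq:prim} gives $\varphi=t^k\theta^{-1}$ on $P_k$. This proves the second claim.

Finally, $\sigma_2^N$ acts on $W_k$ by $t^{Nk}$. So $\Theta=O(t^{Nk-C})$ there, with $C$ independent of $N$. It suffices to take $N\geq C+2D$.
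\end{proof}

Fix such an $N$ and define
$$\Omega=\sum_{X\text{ simple}}\tr\big(\Theta\,|\Hom(X,W)\big)\,[X].$$
Coloring a component by $\Omega$ is the same as coloring it by $W$ and inserting $\Theta$ once. Part (1) of Proposition \ref{prop:key} follows from Lemma \ref{lem:Theta} and \eqref{eq:Wgen}.

\subsection{From links to knots}
\begin{proof}[Proof of Proposition \ref{prop:key}(2)]
\emph{Step 1: a braid for $L$.} In polynomial time we write $L$ as the closure of an $n$-braid $\beta$ \cite{Vog}. For each component, its self-writhe minus its number of strands is odd. A negative stabilization of the component lowers this number by two. So we may assume that it is congruent to $1$ modulo $e$ for every component. Mark one strand of each component, and put $\varepsilon_i=1$ for marked strands and $\varepsilon_i=0$ for the others. Let $c(\beta)$ be the action of $\beta$ on $W^{\ot n}$ through $c$. Since $\theta^e=\id$,
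\begin{equation}\label{eq:RTtrace}
\RT(L;\Omega)=\tr\Big(\big(\theta^{-1}\Phi_g^{\varepsilon_1}\ot\dots\ot\theta^{-1}\Phi_g^{\varepsilon_n}\big)\,c(\beta)\Big).
\end{equation}

\emph{Step 2: projectors.} Take $\ell$ single strands, followed by $n$ triples, each consisting of a single strand and a pair. Put $m=\ell+3n$. Let $\alpha$ be the braid that gives every pair $e$ full twists. Decompose each pair as $\bigoplus_kY_k$. Then $\alpha$ acts by $t^{2ed}$ on the summand of $M^{\ot m}$ where the indices $k$ add up to $d$. This summand lives in degrees $\geq d$. Its degree $d$ part $X_d$ is the degree $d$ part of
$$X=\one\ot(1\ot W)^{\ot n}\cong W^{\ot n}.$$
By Lemma \ref{lem:decomp}, $B\cdot X_d$ is the joint eigenspace on which $\alpha=t^{2ed}$ and $v=t^{med}$. Let $\Pi$ be the sum over $d$ of the projectors onto these joint eigenspaces. By Lagrange interpolation, $\Pi$ is a linear combination over $\Q(t)$ of the pure braids $\alpha^iv^j$ with $0\leq i,j\leq mD$. The coefficients are computable in polynomial time.

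Let $\Pi'$ be the analogous projector for the last $3n$ strands alone, and write its image as $\bigoplus_dZ_d$. The projectors $\Pi$, $p_\ell\ot\id$ and $\id\ot\Pi'$ commute. The last two fix $X$, so $\Pi=\Pi\,(p_\ell\ot\Pi')$.

\emph{Step 3: cabling.} By \eqref{eq:sing}, the $3$-cable of $\beta$ preserves $X$. It acts there as $c(\beta)$ composed with a power of $\varphi$ on each factor. Using the pure braids \eqref{eq:local}, we cancel these powers and insert $(\theta\omega)^{-1}$ on every factor. After this we apply $g$ to each marked triple. Call the resulting $3n$-braid $\beta'$.

A braid takes $X_d$ to singular vectors of degree $d$. On such vectors, $\Pi'$ keeps exactly the part where the indices $k$ add up to $d$. Put $f=\Pi'\beta'\Pi'$. By \eqref{eq:Phi},
$$\omega f|_X=\big(\theta^{-1}\Phi_g^{\varepsilon_1}\ot\dots\ot\theta^{-1}\Phi_g^{\varepsilon_n}\big)\,c(\beta).$$
This operator is integral by Lemma \ref{lem:Theta}. The map $f$ commutes with $v$, so it preserves each $Z_d$. By cyclicity of the partial trace, $\langle\Pi(\id\ot\beta')\rangle=\langle\Pi(p_\ell\ot f)\rangle$. We apply Lemma \ref{lem:closing} to each $Z_d$ and use \eqref{eq:RTtrace}. This gives
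\begin{equation}\label{eq:main}
\langle\Pi\,(\id\ot\beta')\rangle=\big(\RT(L;\Omega)+O(t^\ell)\big)\,\langle p_\ell\rangle.
\end{equation}

\emph{Step 4: joining the components.} Since $g$ induces a $3$-cycle, every cycle of the permutation of $\id\ot\beta'$ contains the position of a single strand. Any two single strands can be exchanged by a braid $\eta^{-1}\sigma_i\eta$, where $\eta$ makes them adjacent while keeping every pair parallel. Such an exchange commutes with $\alpha$ and $v$. It fixes $X$ pointwise, by \eqref{eq:sing} and $R(1\ot1)=1\ot1$. So it is the identity on the image of $\Pi$.

Multiplying a permutation by a transposition of points in different cycles merges those cycles. Hence there is a product $\nu$ of fewer than $m$ exchanges such that $\nu(\id\ot\beta')$ closes to a knot, and $\Pi\nu=\Pi$. All the braids $\alpha^iv^j\nu(\id\ot\beta')$ then close to knots, and they have polynomial length. By \eqref{eq:J}, the oracle computes the left hand side of \eqref{eq:main}. It also computes $\langle p_\ell\rangle=\langle p_\ell\,\sigma_1\cdots\sigma_{\ell-1}\rangle$, which is non-zero by \eqref{eq:nonzero}.

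We thus obtain $\RT(L;\Omega)$ modulo $t^\ell$. Fix a common denominator $h(t)$ of the coefficients of $\Omega$, with $h(0)\neq0$. If $L$ has $s$ components, then $h^s\RT(L;\Omega)$ is a polynomial of degree at most $C's$, where $C'$ depends only on $H$. Taking $\ell>C's$ determines it.
\end{proof}

\subsection{From graphs to links}
\begin{proof}[Proof of Theorem \ref{thm:knots}(2)]
Apply Theorem \ref{thm:modul} to $\langle P\rangle$, and replace $P$ and $\Omega$ by their images in $\Ac$. Link invariants are unchanged, and Proposition \ref{prop:key}(1) still holds. The category $\Ac$ is generated by $P$. It is not symmetric, because the functor is faithful and $c^2\neq\id$ on $B\ot B$. Write $d_X$ for the dimension of $X$. We will use Proposition \ref{prop:key}(1) in the following form: if a linear form $\eta$ on $K_0(\Ac)\ot\kk$ vanishes on $\langle P_{<k}\rangle$, then
\begin{equation}\label{eq:eta}
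\eta(\Omega)=t^{ak}\big(\eta(P_k)+O(t)\big).
\end{equation}
Below, $t$ is specialized to a sufficiently small positive rational number, which depends only on $H$.

\emph{Step 1: the Kirby color.} The algebra $K_0(\Ac)\ot\kk$ is commutative and semisimple. Each of its characters $\xi$ satisfies $|\xi(X)|\leq d_X$. By the triangle inequality, the objects with $\xi(X)=d_X$ form a fusion subcategory.

Let $\xi\neq\dim$, and let $k$ be least with $\xi(P_k)\neq\dim P_k$. Then $\eta=\dim-\xi$ vanishes on $\langle P_{<k}\rangle$, and $\eta(P_k)$ has positive real part. By \eqref{eq:eta},
$$\xi(\Omega)/\dim\Omega=1-t^{ak}\big(\eta(P_k)+O(t)\big).$$
Hence $|\xi(\Omega)|<|\dim\Omega|$ for small $t>0$.

The primitive idempotent corresponding to $\dim$ is the normalized Kirby color
$$\Omega_0=(\dim\Ac)^{-1}\sum_Xd_X[X].$$
Choose $s$ components of a link and replace each by $r$ parallel copies. This colors them by $\Omega^r$. As a function of $r\geq1$, the invariant has the form $\sum_\mu C_\mu\mu^r$, where $\mu$ runs over the distinct non-zero products of $s$ numbers $\xi(\Omega)$. There are polynomially many such products, so a Vandermonde system determines the $C_\mu$. The value $\mu=(\dim\Omega)^s$ arises only when all $s$ characters equal $\dim$. Its coefficient is the invariant with the chosen components colored by $\Omega_0$. So the oracle lets us evaluate any zero-framed link whose components are colored by $\Omega$ or $\Omega_0$.

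\emph{Step 2: a link for each graph.} For simple $X,Y$ put $s(X,Y)=\tr(c^2|_{X\ot Y})/d_Xd_Y$. This is a weighted average of roots of unity, and it equals $1$ exactly when $X$ and $Y$ centralize each other.

Given a directed multigraph $G$, start with an unlink. It has a component colored $\Omega_0$ for each vertex and a component colored $\Omega$ for each edge. From the component of an edge $u\to v$, pull out two thin fingers. Let one clasp the component of $u$ positively and the other clasp the component of $v$ negatively. Encircle each finger by a small unknot colored $\Omega_0$. All framings are zero.

Expand the colors of the vertex and edge components into simple objects. If an edge has color $Z$, its fingers carry $Z\ot Z^*$. An encircling $\Omega_0$ projects onto the transparent part, which is the unit by the remark after Theorem \ref{thm:modul}. So it cuts the finger and multiplies by $1/d_Z$. The tip of the finger becomes a meridian of a vertex component, of color $X$ say. The net factor is $s(X,Z)$ for a positive clasp and $\overline{s(X,Z)}$ for a negative one. What remains is an unlink.

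Write $\Omega=\sum_Zw_Z[Z]$. Up to a power of $\dim\Ac$, the invariant of our link is the partition function \eqref{eq:ZA} with
$$n_X=d_X^2,\qquad A_{XY}=\sum_Zw_Zd_Z\,s(X,Z)\,\overline{s(Y,Z)}.$$

\emph{Step 3: the rank condition.} Every entry of $A$ is $1+O(t)$, and so is non-zero. Choose a non-transparent simple object $X$, and let $k$ be least such that $P_k$ does not centralize $X$. Let $m_Z$ be the multiplicity of $Z$ in $P_k$, and put $s_Z=s(X,Z)$. We apply \eqref{eq:eta} to the three linear forms sending $Z$ to
$$d_Z(1-s_Z),\qquad d_Z(1-\overline{s_Z}),\qquad d_Z(1-|s_Z|^2).$$
Their values on $\Omega$ are $A_{11}-A_{X1}$, $A_{11}-A_{1X}$ and $A_{11}-A_{XX}$. Therefore
$$\frac{A_{11}A_{XX}}{A_{1X}A_{X1}}=1+t^{ak}\Big(\sum_Zm_Zd_Z\,|1-s_Z|^2+O(t)\Big).$$
The sum is positive, so this ratio has absolute value greater than one for small $t>0$. Thus $(|A_{XY}|)$ has rank at least two. By Theorem \ref{thm:BG}, $Z_A$ is $\sP$-hard. Proposition \ref{prop:key} and Steps 1 and 2 reduce it to $J_H^{S^2}$.
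\end{proof}

\section{Sutured manifolds}\label{sec:sutured}

Now let $H$ be as in Theorem \ref{thm:sutured}, with cointegral $\mathbf{c}$ and integral $\mu$ normalized by $\mu(\mathbf{c})=1$. As in \cite{LN}, the $\N$-degree refines the parity. So $H_0$ is an ordinary involutory Hopf algebra, and hence is semisimple. Let $T=t^{\deg}$.

\subsection{The invariant}
We recall the formula of \cite[Section 4]{LN}. Let $\HH$ be an ordered, oriented, based extended Heegaard diagram. Each closed $\alpha$-curve carries the iterated coproduct of $\mathbf{c}$, with one leg for each crossing. On the leg of a crossing $x$ one applies $S$ if $x$ is negative, and then $\rho(\overline\beta_x)T^{\phi(\overline\beta_x)}$. Here $\overline\beta_x\in\pi_1(M)$ is the term of the Fox derivative corresponding to $x$. Along each $\beta$-curve one multiplies the legs and applies $\mu$.

The result $Z_H^{\rho\ot\phi}(\HH)$ differs from the twisted Kuperberg polynomial by an explicit unit, which records a $\mathrm{Spin}^c$ structure and a homology orientation. So it is enough to consider $Z_H^{\rho\ot\phi}(\HH)$. The values of $\phi$ on the generators are written in unary, and those of $\rho$ are matrices over a fixed number field.

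\subsection{Circuits}
A \emph{circuit} is a closed tensor network whose nodes are labelled by the product, unit, coproduct, counit and antipode of $H$, by $T$, or by the projection $\pi$ onto $H_0$. Directed cycles are allowed and are evaluated by supertraces.

\begin{lemma}\label{lem:circuit}
Evaluating circuits reduces in polynomial time to computing $Z_H^{1\ot\phi}$.
\end{lemma}
\begin{proof}
Suppose the circuit has $r$ nodes labelled $T$. Replace each $\pi$ by $T^{rD+1}$. The old value is the part of degree at most $rD$ of the new one. So we may assume that no $\pi$ occurs.

The cointegral satisfies $y\,\mathbf{c}_{(1)}\ot S(\mathbf{c}_{(2)})=\mathbf{c}_{(1)}\ot S(\mathbf{c}_{(2)})\,y$, with the Koszul signs understood. Applying $\id\ot\mu$ shows that the map
$$y\longmapsto\mathbf{c}_{(1)}\,\mu\big(S(\mathbf{c}_{(2)})\,y\big)$$
is $\pm\id$. Insert this map in every wire of the circuit. Up to a known sign, we get a network with equally many cointegrals and integrals, of the following form. Each cointegral is followed by an iterated coproduct, and each integral is preceded by an iterated product. Each leg $x$ joins one of the former to one of the latter through an operator $S^{\epsilon(x)}T^{w(x)}$.

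Take an oriented $\alpha$-circle for each cointegral and an oriented $\beta$-circle for each integral. Let them cross once for each leg $x$, in the prescribed orders and with sign $(-1)^{\epsilon(x)}$. These data determine an oriented surface which is a regular neighborhood of the circles. Every component of the complement of the $\alpha$-circles, or of the $\beta$-circles, meets its boundary. So this is a Heegaard diagram of a balanced sutured manifold \cite{Juh}. Attach bands along the boundary to make the complement of the $\alpha$-circles connected, and choose a cut system. We obtain an extended diagram $\HH$ of polynomial size.

Define a $1$-cocycle on the union of the circles. It is zero on the $\alpha$-edges, and it is $w(x')-w(x)$ on a $\beta$-edge from $x$ to $x'$. Extend it over the bands. It sums to zero along each circle, so it defines a class $\phi\in H^1(M;\Z)$.

The loop $\overline\beta_x$ follows $\beta$ from its basepoint to a point next to $x$, and is closed up in the complement of the $\alpha$-curves and arcs. For all crossings $x$ on a given $\alpha$-circle, these endpoints lie on the same side of $\alpha$, and the cocycle vanishes along that side. Therefore
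$$\phi(\overline\beta_x)=w(x)+a_\alpha+b_\beta\qquad(x\in\alpha\cap\beta),$$
for computable integers $a_\alpha$ and $b_\beta$. Since $T$ is a Hopf automorphism which scales $\mathbf{c}$ and $\mu$ by a power of $t$, these constants contribute a known monomial. So $Z_H^{1\ot\phi}(\HH)$ is the value of the circuit times a known unit.
\end{proof}

Reversing all arrows turns a circuit for $H^*$ into a circuit for $H$ with the same value. We may therefore replace $H$ by $H^*$ when proving that circuits are hard.

\begin{lemma}\label{lem:H0}
If $H_0$ is not commutative, evaluating circuits is $\sP$-hard.
\end{lemma}
This is a semisimple statement, closely related to \cite{Gal}. We give a direct proof.
\begin{proof}
Putting $\pi$ on every wire gives all circuits of $H_0$. Let $V_i$ be the simple $H_0$-modules, with characters $\chi_i$ and dimensions $d_i$, and let $V_1$ be the trivial one. Let $\lambda$ be the cointegral of $H_0$ with $\epsilon(\lambda)=1$. Joining one output of $\De$ to its input gives the regular character of $H_0^*$, which is $(\dim H_0)\lambda$. So we may use $\lambda$ in circuits.

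The element $E(y)=\lambda_{(1)}yS(\lambda_{(2)})$ is central. Since $S^2=\id$, it acts on $V_i$ by $\chi_i(y)/d_i$. Put $y_0=E(\lambda_{(1)})S(\lambda_{(2)})$. Then
$$\chi_k(y_0)=\chi_k(\lambda_{(1)})\chi_k(S\lambda_{(2)})/d_k=1/d_k.$$
Given a graph, place the tensor $(E\ot ES)\De(y_0)$ on each edge. At each vertex, multiply the incident legs and take the trace in the regular representation. The value of this circuit is \eqref{eq:ZA} with
$$n_i=d_i^2,\qquad A_{ij}=\sum_k\frac{[V_i\ot V_j^*:V_k]}{d_id_jd_k}>0.$$
Choose $j$ with $d_j>1$. Then $A_{11}A_{jj}\geq d_j^{-2}>d_j^{-4}=A_{1j}A_{j1}$, so Theorem \ref{thm:BG} applies.
\end{proof}

\begin{lemma}\label{lem:central}
If $H_0=\kk[A]$ with $A$ abelian and $H_0$ is not central in $H$, evaluating circuits is $\sP$-hard.
\end{lemma}
\begin{proof}
For $g\in A$, let $f(g)$ be the supertrace of $y\mapsto T(gyg^{-1})$ on $H$. Thus
$$f(g)=\sum_k(-t)^k\tr(\mathrm{Ad}_g|H_k)=|A|+O(t).$$
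Place $|A|\lambda=\sum_{g\in A}g$ at each vertex of a graph, and copy it with $\De$. Place one loop on each edge to compute this supertrace. We obtain the partition function of the matrix $(f(gh^{-1}))_{g,h\in A}$.

Let $k$ be least such that some $g\in A$ acts non-trivially on $H_k$. Then $\tr(\mathrm{Ad}_g|H_k)$ has real part less than $\dim H_k$. For small rational $t>0$, all entries of the matrix are non-zero and $|f(g^{-1})|=|f(g)|\neq|f(1)|$. So Theorem \ref{thm:BG} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sutured}}
Suppose that neither Lemma \ref{lem:H0} nor Lemma \ref{lem:central} applies to $H$ or to $H^*$. This holds in particular if $H$ is commutative and cocommutative. Then $H_0$ is commutative and cocommutative, so $H_0=\kk[A]$ with $A$ abelian. Moreover $H_0$ is central in $H$ and $H_0^*$ is central in $H^*$. This means that $H_0$ acts and coacts trivially on $B$. Hence $B$ is a Hopf superalgebra and $H\cong\kk[A]\ot B$. By Lemma \ref{lem:exterior}, $B=\La(V)$, so $H$ is commutative and cocommutative. Together with Lemma \ref{lem:circuit}, this proves (2) and the first claim of (1).

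Every automorphism of $\kk[A]\ot\La(V)$ preserves both factors, so the invariant is the product of their invariants. Let $d$ be the number of closed $\alpha$-curves. For $\kk[A]$ we have $\mathbf{c}=\sum_{g\in A}g$, and $\mu$ is the coefficient of $1$. Its invariant is therefore the order of the kernel of the Fox matrix acting on $A^d$. This is computed by a Smith normal form. The invariant of $\La(V)$ is the determinant of the Fox matrix acting on $V^d$, which is a twisted Reidemeister torsion \cite[Section 4.4]{LN}. Both are computable in polynomial time. \qed

\appendix

\section{Restricted enveloping algebras}

Section 4.5 of \cite{LN} asks whether restricted enveloping algebras in positive characteristic lead to new invariants. They do not. In particular, over such fields a non-commutative Hopf algebra can have tractable invariants.

\begin{proposition}
Let $\mathfrak g$ be a finite dimensional restricted Lie algebra in characteristic $p>0$. Suppose its restricted enveloping algebra $H$ has a two-sided cointegral. Then for every $\rho:\pi_1(M)\to\Aut(H)$,
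$$Z_H^\rho(\HH)=\det\Big(\rho\Big(\frac{\partial\overline\beta_i}{\partial\alpha_j^*}\Big)\Big|_{\mathfrak g}\Big)_{i,j=1,\dots,d}^{\,p-1}.$$
\end{proposition}
\begin{proof}
Write $Z_H^\rho(\HH)=\mu^{\ot d}(f(\mathbf{c}^{\ot d}))$. The map $f$ is a composition of coproducts, antipodes, automorphisms, permutations and products. All of these preserve the Poincar\'e--Birkhoff--Witt filtration. The associated graded algebra of $H^{\ot d}$ is the truncated symmetric algebra $\mathrm{Sym}(\mathfrak g^d)/(x^p:x\in\mathfrak g^d)$. On it, $f$ induces the algebra endomorphism that extends the Fox matrix.

The top degree of this algebra is a line. A linear map of $\mathfrak g^d$ acts on it by a polynomial character of degree $(p-1)d\dim\mathfrak g$, which must be $\det^{p-1}$. Finally, $\mu$ spans the last non-zero power of the augmentation ideal of $H^*$. So $\mu^{\ot d}$ factors through the top degree. Since $\mu(\mathbf{c})=1$, the formula follows.
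\end{proof}

\end{document}
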